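# Prequantization of symplectic submersions: sharp period criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcalde Cuesta proved that a symplectic submersion with 1-connected fibres, over a base with H³(B;ℤ)=0, is prequantizable if and only if its spherical periods form a discrete group. We give a necessary and sufficient period criterion with no hypothesis on the topology of the base and no connectivity hypothesis on the fibres. It covers all semialgebraic submersions and all submersions with b₁=0 on a dense set of fibres. We determine exactly when the periods on the individual fibres suffice. We also show that Alcalde Cuesta's criterion is valid over B if and only if H³(B;ℤ) is a torsion group.

## 1. Introduction

Manifolds are Hausdorff and second countable. Let π:M→B be a surjective submersion, not assumed proper or locally trivial. Write F_b=π⁻¹(b) and M_U=π⁻¹(U). Let d_F be the differential on fibrewise forms and H^q(𝓕) its cohomology.

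Let σ be a d_F-closed fibrewise 2-form, for example a fibrewise symplectic form. For a discrete subgroup A⊂ℝ, an *A-prequantization* of σ is a principal ℝ/A-bundle on M with a connection whose curvature restricts to σ. It induces an A′-prequantization for every discrete A′⊃A. We call σ *prequantizable* if it has an A-prequantization for some A.

An extension ω∈Ω²(M) of σ is *admissible* if i_X i_Y dω=0 for all vertical X,Y. The form σ is *minimal* if it has an admissible extension. For symplectic σ, this is the notion of *symplectic submersion* in [A] (see §§2.2 and 3.1 there). Prequantizable forms are minimal.

### Known results

* Alcalde Cuesta [A, Théorème 1], using [AH], treated symplectic submersions with connected, simply connected fibres and H³(B;ℤ)=0. Such a submersion is prequantizable if and only if the group P generated by the spherical periods of the fibres is discrete. Under the same hypothesis on the fibres, [A, Théorème 4.3] gives a closed extension of σ when the classes [σ_b] come from one class on M.
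* For locally trivial bundles, that last criterion holds with any fibre [GLSW].
* For bundles with closed fibres, McDuff [Mc] analysed the obstruction to closed extensions. Savelyev and Shelukhin [SS] proved that the Dixmier–Douady obstruction to prequantizing a Hamiltonian bundle is torsion. Murray and Stevenson [MS] proved a similar torsion theorem for finite-dimensional bundles with connected fibres over a simply connected base.
* Prequantization in Weinstein's sense, the other subject of [A], was settled by Crainic and Zhu [CZ]. We do not consider it here.

For submersions that are not locally trivial, I know of no stronger period criterion than that of [A].

### Definitions

Chains are smooth, with real coefficients unless called integral. A *family of q-chains* over an open set U⊂B is a finite linear combination of smooth maps U×Δ^q→M commuting with the projections to B. For a family of cycles z, put

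W(z) = {b∈U : z_b bounds in F_b}.

This set is open (Lemma 1). We call z a *vanishing cycle* if W(z) is not closed in U. Locally trivial bundles have no vanishing cycles.

A family z of 1-cycles and a smooth path γ:[0,1]→U sweep out a 2-chain T(γ,z), called a *tube*. Its boundary is z_{γ(1)}−z_{γ(0)}. If z_{γ(i)}=∂c_i in the fibres for i=0,1, the cycle c₀+T(γ,z)−c₁ is a *capped tube*. Taking z=0 gives all 2-cycles in fibres.

A class in H₁(F_b;ℝ) is *invisible* if every d_F-closed fibrewise 1-form on M integrates to zero on it. A *rigid chain* is a finite linear combination of

* 2-chains contained in fibres, and
* tubes T(γ,z) such that z_{γ(t)} is invisible for every t.

If σ is minimal and R is a rigid cycle, the *period* per_σ(R)=∫_R ω does not depend on the admissible extension ω (Lemma 4).

Call π *tame* if B is real analytic and has a locally finite subanalytic partition such that, over each piece, π is a topologically locally trivial fibration whose fibres have finite b₁. By Hardt's theorem [H], every semialgebraic submersion between Nash manifolds is tame.

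### New results

**Theorem A (period criterion).** Assume one of the following.

**(I)** For every family z of 1-cycles over a connected open set U, the set W(z) is empty or dense in U.

**(II)** π is tame.

Then a minimal form σ is A-prequantizable if and only if there is a∈H²(M;A) with ⟨a,R⟩=per_σ(R) for every rigid cycle R.

Condition (I) holds if there are no vanishing 1-cycles. It also holds if b₁(F_b)=0 for a dense set of b. Some hypothesis on π is necessary, as Example 2 shows.

Next consider the condition involving only the individual fibres:

**(F_A)** Some a∈H²(M;A) restricts to [σ_b]∈H²(F_b;ℝ) for every b.

**Theorem B (when the fibre periods suffice).**

1. If π has no vanishing 1-cycle, then σ is A-prequantizable if and only if (F_A) holds. Minimality is not assumed.
2. Suppose π has a vanishing 1-cycle and σ is symplectic and prequantizable. Then there is a fibrewise symplectic form σ′ that is not prequantizable, although [σ′_b]=[σ_b] for all b.
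3. If π is an algebraic submersion of smooth complex varieties and σ is minimal, then σ is A-prequantizable if and only if (F_A) holds.

**Theorem C (sharp form of the discreteness criterion).** Assume that the fibres are connected, that H₁(F_b;ℤ)=0 for a dense set of b, and that σ is minimal. Let P̂⊂ℝ be the group generated by the periods of integral capped tubes.

1. If P̂ is discrete, there is a canonical class δ(σ)∈H³(B;P̂). The form σ is A-prequantizable if and only if P̂⊂A and δ(σ) maps to zero in H³(B;A). Thus σ is prequantizable if and only if P̂ is discrete and δ(σ) is torsion.
2. If all fibres are simply connected, then P̂=P.
3. For every manifold B and every δ∈H³(B;ℤ), there is a symplectic submersion over B with 1-connected 12-dimensional fibres, P=ℤ and δ(σ)=δ.

In particular, the equivalence in [A, Théorème 1] holds for all symplectic submersions with 1-connected fibres over B **if and only if H³(B;ℤ) is torsion**. Part 3 also shows that the torsion theorems of [SS] and [MS] do not extend to general submersions.

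Theorem B rests on a result valid in every degree.

**Theorem D.** For any submersion and any q≥1, the following are equivalent.

1. There is no vanishing (q−1)-cycle.
2. Every fibrewise q-form that is exact on each fibre is d_F-exact.
3. H^q(𝓕) is Hausdorff for the C^∞ topology.

Property 2 was known for bundles [GLSW, ER] and for connected fibres that are acyclic below degree q [A, §4.1]. The failure of 2 and 3 for punctured foliations appears in [A, §4.2] and [Be]. Aizenbud and Carmeli [AC] prove Hausdorffness for a different complex, that of Schwartz forms on a Nash submersion.

## 2. Fibrewise primitives

Given b∈B and a compact set K⊂M, there is a *product neighbourhood* containing K∩M_U. By this we mean a fibre-preserving open embedding U×V→M, equal to the inclusion over b, where U is a coordinate ball around b and V⊂F_b is open and of finite type. It is obtained from the flows of lifts of the coordinate vector fields.

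On U×V, a smooth family of exact forms has a smooth family of primitives. This follows from the Čech–de Rham construction for a finite good cover of V; see [GLSW, ER].

Since d_F is C^∞(B)-linear, primitives can be patched by partitions of unity on B. In particular, **d_F-exactness is local on B**.

Let 𝒵_q be the sheaf on B of germs of families of q-cycles. Let ℬ_q be the subsheaf of boundaries, and put ℋ_q=𝒵_q/ℬ_q.

**Lemma 1.** Evaluation at b identifies the stalk of ℋ_q with H_q(F_b), for real or integral coefficients. The sheaf ℋ_q is generated by countably many local sections.

*Proof.* A chain in F_b extends to a constant family in a product neighbourhood. This gives surjectivity.

Suppose z_b=∂c. After shrinking U, a product neighbourhood U×V contains both z and c. Contracting U radially to b and applying the prism operator shows that z is homologous to the constant family z_b. That family bounds the constant family c. This gives injectivity.

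For each K in a compact exhaustion of M, choose countably many product neighbourhoods whose bases cover B. The constant families given by generators of the groups H_q(V) then generate every stalk. ∎

Let τ be a d_F-closed q-form, with q≥1. An *action* for τ is a linear sheaf map h:𝒵_{q−1}→C^∞_B such that h(∂c)=∫_c τ. This is a fibrewise, real-valued version of a Cheeger–Simons differential character.

**Lemma 2.** For every action h there is a fibrewise form β with d_Fβ=τ and h(z)=∫_z β for all z.

*Proof.* Since h(0)=0, the form τ has zero periods on each fibre, so it is exact on each fibre. Call β *good* on an open set O⊂M if d_Fβ=τ on O and ∫_zβ=h(z) for all families z in O.

On a product neighbourhood U×V, choose a primitive β. The map z↦h(z)−∫_zβ kills boundaries, so it factors through the constant sheaf H_{q−1}(V). It is therefore integration of a form Σf_iλ_i, with f_i∈C^∞(U) and λ_i closed forms on V. Adding this form makes β good. A partition of unity on B now gives a good form on any relatively compact open set.

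Exhaust M by open sets O_k⋐O_{k+1}, and choose β_k good on O_k. On each fibre of O_k, the difference β_{k+1}−β_k is closed and has zero periods. If q=1, it vanishes.

If q>1, use product neighbourhoods inside O_k, a partition of unity on B and a cutoff. They give a fibrewise form η on M with d_Fη=β_{k+1}−β_k on O_{k−1}. Replace β_{k+1} by β_{k+1}−d_Fη, which is still good.

After these successive modifications, the sequence β_k is locally eventually constant. Its limit is the required form. ∎

A sheaf of vector spaces is *Hausdorff* if the zero set of each local section is closed in its domain. By Lemma 1, ℋ_q is Hausdorff exactly when there is no vanishing q-cycle.

**Lemma 3 (extension).** Let 𝒮′⊂𝒮 be sheaves of real vector spaces on B. Suppose that 𝒢=𝒮/𝒮′ is Hausdorff and generated by countably many local sections. Then every linear sheaf map 𝒮′→C^∞_B extends to 𝒮.

*Proof.* Let s_i∈𝒢(U_i), i≥1, be generators. Exhaust U_i by open sets U_{i,k}⋐U_{i,k+1}. Let 𝒢_k be generated by the sections s_i|U_{i,k} with i≤k, and let 𝒮_k be its preimage in 𝒮. Thus 𝒮_k=𝒮′ for k≤0.

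Fix x∈B. Consider the s_i with i≤k and with x in the closure of U_{i,k}. On a small connected neighbourhood of x, they generate a sheaf ℒ_k satisfying

𝒢_k ⊂ ℒ_k ⊂ 𝒢_{k+1}.

Since 𝒢 is Hausdorff, a linear relation among these sections at one point holds on the whole neighbourhood. So ℒ_k is constant of finite rank.

We claim that for any map h_{k+1}:𝒮_{k+1}→C^∞ there is a map h_{k+2}:𝒮_{k+2}→C^∞ agreeing with it on 𝒮_k. Near x, lift to 𝒮 a basis of a complement of ℒ_k in ℒ_{k+2}. Define a map on the preimage of ℒ_{k+2} to be h_{k+1} on the preimage of ℒ_k and zero on these lifts. Restrict it to 𝒮_{k+2}. Patching these local maps by a partition of unity proves the claim.

Start with the given map h₀ on 𝒮′. The resulting sequence stabilizes on each 𝒮_k, and these subsheaves exhaust every stalk of 𝒮. ∎

**Proof of Theorem D.** *(1)⇒(2).* If τ is exact on every fibre, then ∂c↦∫_cτ is well defined on ℬ_{q−1}. Lemma 3 extends it to an action, and Lemma 2 gives a primitive.

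*(2)⇒(3).* The d_F-exact forms are then exactly the d_F-closed forms with zero periods on the fibres. These form a closed subspace.

*(3)⇒(1).* Let z be a vanishing (q−1)-cycle over U, and let b₀∈U∖W(z) lie in the closure of W(z). Choose a closed form λ on F_{b₀} with integral 1 on z_{b₀}. Let K_k be a compact exhaustion of M such that z_{b₀} lies in the interior of K₁.

Extend λ in a product neighbourhood and cut it off in the fibre direction. This gives a ball U_k⊂U around b₀ and a fibrewise form λ_k on M_{U_k} such that

d_Fλ_k=0 on K_k∩M_{U_k}, and ∫_zλ_k=1 on U_k.

Choose disjoint balls D_k⋐U_k∩W(z) converging to b₀, over each of which z bounds a family c^k. Let b_k be the centre of D_k. Choose f_k∈C_c^∞(D_k) with |df_k(b_k)|≥k, and put

τ = Σ_k d_F(f_kλ_k) = Σ_k f_k d_Fλ_k.  (2.1)

The terms have disjoint compact supports, and the k-th term vanishes on K_k. So τ is smooth, exact on every fibre, and a limit of d_F-exact forms. By Stokes' theorem,

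∫_{c^k} τ = f_k on D_k.  (2.2)

If τ=d_Fβ, the smooth function ∫_zβ equals f_k on each D_k. Its derivative is then unbounded near b₀, which is impossible. So the exact forms are not a closed subspace. ∎

## 3. Rigid periods

Let τ be a minimal fibrewise 2-form with admissible extension ω. For a family z of 1-cycles over U, integrating ω along z gives a 1-form α_z∈Ω¹(U), characterized by

∫_γ α_z = ∫_{T(γ,z)} ω.

Admissibility implies that dω integrates to zero on any 3-chain swept out over a path in B. So Stokes' theorem gives, for a family c of 2-chains,

α_{∂c} = d∫_c τ.  (3.1)

**Lemma 4.** For a rigid chain R, the integral ∫_Rω depends only on τ. If O⊂B is open, R lies in M_O and τ=d_Fβ on M_O, then ∫_Rω=∫_{∂R}β.

*Proof.* Let μ be the difference of two admissible extensions. It vanishes on the fibres. Let X̃ be a lift of a vector field X on B. The fibrewise restriction of i_{X̃}μ does not depend on the lift. It is d_F-closed, because

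d i_{X̃}μ = L_{X̃}μ − i_{X̃}dμ

and both terms on the right vanish on the fibres. It therefore integrates to zero on invisible cycles. Applying this at each time t, with X(γ(t))=γ′(t), shows that μ integrates to zero on each tube of R. This proves the first statement.

Invisibility is local on B, since d_F-closed forms can be multiplied by cutoff functions on B. For the second statement, work on M_O and use the admissible extension dβ̃, where β̃ is any 1-form extending β. ∎

Theorem A reduces to the following statement.

**Proposition 5.** Assume (I) or (II). A minimal form τ with zero period on every rigid cycle is d_F-exact.

**Proof of Theorem A, given Proposition 5.** The curvature of an A-prequantization is an admissible extension of σ, and its class comes from H²(M;A). So the condition is necessary.

Conversely, given a, choose a principal ℝ/A-bundle with a connection whose curvature ω₀ represents the real image of a. The fibrewise form σ−ω₀ is minimal and has zero rigid periods. Hence it equals d_Fβ for some β. Adding an extension of β to the connection gives a prequantization. ∎

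**Proof of Proposition 5 under (I).** Let 𝒵′⊂𝒵₁ consist of the germs represented by families z with W(z) dense. It is a sheaf of vector spaces containing ℬ₁. The quotient 𝒵₁/𝒵′ is Hausdorff by (I), and countably generated by Lemma 1.

Let z be a family over a ball U with W(z) dense. Each z_b is invisible, by continuity of the integrals along z. On W(z), define

f_z(b)=∫_c τ, where c is any chain in F_b with ∂c=z_b.

This is well defined because the fibre periods vanish. By Lemma 1 and (3.1), f_z is smooth and df_z=α_z on W(z). By density, α_z is closed on U, so α_z=dg for some g∈C^∞(U).

For a path γ in U with endpoints in W(z), the corresponding capped tube is rigid. Its period is

(f_z−g)(γ(0)) − (f_z−g)(γ(1)).  (3.2)

These periods vanish, so f_z−g is constant on W(z). Hence f_z has a unique smooth extension h(z) to U.

By uniqueness, h is a linear sheaf map on 𝒵′, and h(∂c)=∫_cτ. Lemma 3 extends h to an action. Lemma 2 then gives a primitive. ∎

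**Proof of Theorem B.** (1) Repeat the proof of Theorem A, using Theorem D in place of Proposition 5.

(2) Take τ from (2.1), with q=2. We can make sup|f_k| as small as we like while keeping |df_k(b_k)|≥k. The terms have disjoint compact supports, so we can arrange that σ′=σ+τ is fibrewise nondegenerate. It has the same fibre classes as σ.

If σ′ were prequantizable, then τ=σ′−σ would be minimal. By (2.2) and (3.1), we would have α_z=df_k on D_k. This contradicts the continuity of α_z at b₀.

(3) By Verdier's theorem [V], π is topologically locally trivial outside a nowhere dense closed subvariety Σ⊂B. For a connected open set U, the set U∖Σ is connected and dense in U. So a nonempty W(z) contains U∖Σ, and is dense and connected.

In the preceding proof, f_z−g is locally constant on W(z), so it is now automatically constant. That proof therefore uses only the vanishing of the fibre periods. Conclude as in Theorem A. ∎

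## 4. Tame submersions

We now prove Proposition 5 under (II).

### Whitney forms

We use two published results on a real analytic manifold X. They are stated over ℂ, and the real versions follow by taking real parts.

* There is an exact functor 𝒩↦𝒩⊗^w C^∞ from ℝ-constructible sheaves to 𝒟_X-modules. For subanalytic open O, it sends the constant sheaf on O, extended by zero, to the sheaf of smooth functions that are flat on X∖O. This identification is compatible with inclusions [KS2, §2].
* For a closed subanalytic set Z, the de Rham complex of Whitney functions on Z resolves the constant sheaf on Z ([BP]; see also [Ch, Theorem 3.3]).

Let E be a finite-dimensional vector space and 𝒩 a constructible subsheaf of the constant sheaf E_X. Let ℰ^p(𝒩) be the sheaf of E-valued p-forms such that, at every point y, the coefficients and all their partial derivatives lie in 𝒩_y. These sheaves form a complex under d.

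**Lemma 6.**

(a) If a linear map E→E′ maps 𝒩 onto 𝒩′, then it maps ℰ⁰(𝒩) onto ℰ⁰(𝒩′).

(b) The complex of sheaves ℰ^•(𝒩) is exact in positive degrees.

*Proof.* We first show that ℰ⁰(𝒩)=𝒩⊗^w C^∞ inside E⊗C^∞.

Locally, 𝒩 is generated by finitely many constant vectors e_j over subanalytic open sets O_j. By exactness, a germ of 𝒩⊗^w C^∞ has the form Σφ_je_j, with φ_j flat outside O_j. So it lies in ℰ⁰(𝒩).

For the converse, choose a complete flag E_i in E and put 𝒩_i=𝒩∩E_i. Each quotient 𝒩_i/𝒩_{i−1} is a subsheaf of a constant sheaf of rank one. It is therefore the constant sheaf of a subanalytic open set O′_i, extended by zero.

The image in E_i/E_{i−1} of a germ of ℰ⁰(𝒩_i) is flat outside O′_i. By exactness, this image lifts to 𝒩_i⊗^w C^∞. Subtracting the lift leaves a germ of ℰ⁰(𝒩_{i−1}). Induction on i proves the equality, and (a) follows from exactness of the functor.

The same flag filters ℰ^•(𝒩), and the graded pieces are the complexes of forms flat outside O′_i. Each is the kernel of the surjection from Ω^•_X to the Whitney–de Rham complex of X∖O′_i. So each is exact in positive degrees. This proves (b). ∎

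### The homology sheaf

Write ℋ=ℋ₁. By tameness and Lemma 1, ℋ is locally constant of finite rank on each piece of the partition. Choose a compatible locally finite triangulation of B whose open simplices are subanalytic submanifolds [KS1, §§8.1–8.2].

Write s<t if s is a proper face of t, and let St(s) be the open star of s. The sheaf ℋ is constant on s, with stalk V_s. Each v∈V_s extends to a section over St(s), whose value on t≥s we denote by ρ_{st}v.

Define subspaces I_s⊂V_s by descending induction on dim s:

I_s = Σ_{t>s} ρ_{st}⁻¹(I_t).

In particular I_s=0 for top-dimensional s. Let 𝒩^s be the subsheaf of the constant sheaf V_s^* on St(s) whose stalk on t≥s is

𝒩^s_t = (ρ_{st}⁻¹I_t)^⊥ = ρ_{st}^*(I_t^⊥).

These spaces increase with t, so they do define a constructible subsheaf. By the definition of I_s,

𝒩^s_s = ⋂_{t>s} 𝒩^s_t.  (4.1)

**Lemma 7.** Let U⊂St(s) be open. The restrictions to V_s of the linear sheaf maps ℋ|U→C^∞ are exactly the sections of ℰ⁰(𝒩^s) over U. In particular, the classes in I_s are invisible at every point of s.

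*Proof.* We use descending induction, the top-dimensional case being clear.

Over St(t), with t>s, restriction to V_s is restriction to V_t followed by ρ_{st}^*. This last map sends 𝒩^t onto 𝒩^s|St(t). So the induction hypothesis, Lemma 6(a) and a partition of unity prove the assertion over U∖s.

Given a map ℋ|U→C^∞, its restriction to V_s thus lies in ℰ⁰(𝒩^s) off s. It does so on s too, by (4.1) and continuity of the derivatives.

Conversely, let F be a section of ℰ⁰(𝒩^s) over U. Lift it over U∖s to a map φ:ℋ→C^∞. On the stalks at points of s, define φ(v)=F(v). This is a sheaf map on U, because along each section v∈V_s it is given by the single smooth function F(v).

The last assertion follows because integration of a d_F-closed 1-form defines a map ℋ→C^∞. ∎

**Lemma 8.** Let x∈s. Every 1-cycle in F_x whose class lies in I_s bounds a rigid chain lying over St(s).

*Proof.* We use descending induction. Write the class as Σ_{t>s}v_t, with ρ_{st}v_t∈I_t, and represent v_t by a family z^t near x.

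The curve selection lemma gives short analytic paths γ_t with γ_t(0)=x and γ_t((0,1])⊂t. By Lemma 7, the tubes T(γ_t,z^t) are rigid. By induction, z^t_{γ_t(1)}=∂R_t for a rigid chain R_t over St(t).

The chain Σ(R_t−T(γ_t,z^t)) has boundary Σz^t_x. This differs from the given cycle by the boundary of a chain in F_x. ∎

### Proof of Proposition 5 under (II)

We show by descending induction that τ is d_F-exact over St(s). By induction and locality of exactness, τ has a primitive β over

O = St(s)∖s = ⋃_{t>s}St(t).

This set is empty when s is top-dimensional. By Lemma 2 and locality, it suffices to construct an action near each x∈s.

*Step 1: a candidate.* On a neighbourhood U⊂St(s) of x, represent the sections v∈V_s by families z^v depending linearly on v. Define a V_s^*-valued function f on U∖s and a V_s^*-valued 1-form α on U by

f(v)=∫_{z^v}β, α(v)=α_{z^v}.

By (3.1), the map z↦d∫_zβ−α_z kills boundaries. Applying Lemma 7 to its coefficients gives df−α∈ℰ¹(𝒩^s) on U∖s. So dα∈ℰ²(𝒩^s) on U∖s, and hence on U by (4.1).

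After shrinking U, Lemma 6(b) gives ξ∈ℰ¹(𝒩^s) with dξ=dα. The ordinary Poincaré lemma then gives

α = ξ+dF, with F∈C^∞(U;V_s^*).

Shrink U again so that each U∩t, for t>s, is connected. Put g=f−F on U∖s. Then dg∈ℰ¹(𝒩^s). Therefore, for v∈ρ_{st}⁻¹I_t, the function g(v) is constant on U∩t. Call its value q_t(v). This defines a linear form q_t on ρ_{st}⁻¹I_t.

*Step 2: the constants are compatible.* Suppose Σ_{t>s}v_t=0, with v_t∈ρ_{st}⁻¹I_t. Choose paths γ_t in U as in Lemma 8, and put y_t=γ_t(1). By that lemma, z^{v_t}_{y_t}=∂R_t for a rigid chain R_t over St(t)⊂O. Then

R = Σ_t (R_t − T(γ_t,z^{v_t}))

is a rigid cycle. Lemma 4 gives ∫_{R_t}ω=f(v_t)(y_t). The form ξ(v_t) vanishes at the points of t, so the integral of ω over the tube is F(v_t)(y_t)−F(v_t)(x). Hence

0 = per_τ(R) = Σ_t g(v_t)(y_t) + F(Σv_t)(x) = Σ_t q_t(v_t).

It follows that the q_t are the restrictions of a single linear form q∈V_s^*.

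*Step 3: the action.* Now g−q∈ℰ⁰(𝒩^s) on U∖s. By Lemma 7, it is the restriction of a map φ:ℋ|(U∖s)→C^∞. Off s, define

h(z)=∫_zβ−φ([z]).

At a point of s∩U, write a germ of a family of cycles as z=z^v+∂c, and define

h(z)=F(v)+q(v)+∫_cτ.

This is well defined, because v is unique and τ has zero fibre periods. At nearby points off s the two formulas agree, since f−(g−q)=F+q. So h is an action on U. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem C

Under the hypotheses, every family of 1-cycles bounds over a dense set. So all classes in the groups H₁(F_b;ℝ) are invisible, and all capped tubes are rigid. The curvature of an A-prequantization has periods in A on integral cycles. Hence P̂⊂A is necessary.

A connection along the fibres of π always extends to a full connection. We may therefore work with fibrewise connections of curvature σ.

### Local existence

Assume P̂⊂A. Let z be an integral family of 1-cycles over a ball. It bounds integrally over a dense open set, on which f_z is defined modulo A by integrating σ over integral fillings.

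As in §3, α_z=dg. By (3.2), f_z−g is constant modulo A. So f_z extends uniquely to a smooth ℝ/A-valued function h(z).

The map h is additive, and h(z)(b)=0 if z_b=0. Thus h is a homomorphism on the integral 1-cycles of each fibre. It is smooth in families, and h(∂c)=∫_cσ mod A.

Let U⊂B be an open set with a section x₀:U→M. Cover M_U by product charts X_μ=U_μ×D_μ, with D_μ a ball. Let x_μ be the centre section of X_μ, and let β_μ be a primitive of σ on X_μ. The fibres are connected, so by Lemma 1 we may assume that x_μ−x₀=∂p_μ for an integral family p_μ over U_μ.

For x∈X_μ∩F_b, choose an integral 1-chain e in F_b from x₀(b) to x, and another one r_μ in X_μ∩F_b from x_μ(b) to x. Put

u_μ(e)=h(p_μ(b)+r_μ−e)−∫_{r_μ}β_μ ∈ ℝ/A.

By Stokes' theorem, this does not depend on r_μ. On X_μ∩X_ν, the difference g_{μν}(x)=u_μ(e)−u_ν(e) does not depend on e. These differences form a cocycle.

Near a given point, we can take e, r_μ and r_ν to be smooth families in b, followed by one common short coordinate segment ℓ(x) from a local section to x. Then

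g_{μν}(x) = (a smooth function of b) + ∫_{ℓ(x)}(β_ν−β_μ).

So g_{μν} is smooth and d_Fg_{μν}=β_ν−β_μ. The data (g_{μν},β_μ) define an A-prequantization over U.

### Gluing: proof of part 1

The gluing is the usual Dixmier–Douady construction [Br].

Two prequantizations over U differ by a fibrewise flat bundle. Its holonomy along a family of loops is continuous, and it is trivial wherever H₁(F_b;ℤ)=0. So the holonomy is always trivial. Parallel transport from x₀ then identifies this bundle with a pullback from U.

Hence, if U is contractible, any two prequantizations over U are isomorphic. Their automorphism group is C^∞(U;ℝ/A).

Choose a sufficiently fine good cover (U_i), prequantizations L_i over U_i, and isomorphisms φ_{ij}:L_j→L_i. The automorphisms φ_{ij}φ_{jk}φ_{ki} form a Čech cocycle. Its class

δ_A ∈ H²(B;C^∞(·,ℝ/A)) ≅ H³(B;A)

does not depend on the choices. It vanishes exactly when the φ_{ij} can be corrected so as to glue the L_i, that is, when σ is A-prequantizable.

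Set δ(σ)=δ_{P̂}. Extending the structure group along ℝ/P̂→ℝ/A shows that δ_A is the image of δ(σ).

If P̂=0, then δ(σ)=0. If P̂=pℤ≠0, the discrete groups containing it are the groups (p/n)ℤ, and the coefficient map is multiplication by n on H³(B;ℤ). This proves part 1.

### Proof of part 2

If all fibres are simply connected, every integral family of 1-cycles locally bounds an integral family, by Lemma 1. Subdivide the path of a capped tube accordingly and apply (3.1). Its period becomes a sum of periods of integral 2-cycles in fibres. By the Hurewicz theorem these are spherical, so P̂=P.

### Proof of part 3

*A submersion that kills H³.* Take a countable, locally finite good cover (U_i) of B by relatively compact sets. Let K be the 2-skeleton of its nerve. For a simplex I of K, put U_I=⋂_{i∈I}U_i.

Embed K in ℝ⁵ by sending the vertex i to (i,i²,…,i⁵). The closed simplices Δ_I form a locally finite family. Choose convex open neighbourhoods O_I of the Δ_I such that

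O_I∩O_J ⊂ O_{I∩J}, where O_∅=∅.

To do so, take ε_I-neighbourhoods and choose the ε_I in order of increasing dimension. Take ε_I smaller than half the distance from Δ_I to the union of the simplices disjoint from it. This settles disjoint pairs, and nested pairs impose no condition. Each of the finitely many other J that meet I imposes an upper bound on ε_I and ε_J. By compactness this bound is positive, and it depends only on O_{I∩J}, which has already been chosen.

By the nerve theorem, ⋃_{I∈L}O_I is homotopy equivalent to L for every subcomplex L⊂K. Put

Y = ⋃_I U_I×O_I ⊂ B×ℝ⁵,

and let p:Y→B be the projection. Its fibre over b is homotopy equivalent to the 2-skeleton of the simplex with vertex set {i : b∈U_i}. So it is connected and simply connected.

Now project Y to O=⋃O_I. For y∈O there is a smallest J with y∈O_J, and the fibre over y is the contractible set U_J. A surjective submersion with contractible fibres induces isomorphisms in cohomology ([A, Théorème 4.1]; see also [Me]). Therefore

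H³(Y;ℤ)=H³(K;ℤ)=0.

*The form.* Represent δ by a cocycle c_{ijk} of smooth ℝ/ℤ-valued functions. Since p^*δ=0, there are an open cover (Y_μ) of Y with p(Y_μ)⊂U_{i(μ)}, and an ℝ/ℤ-valued cochain g_{μν} whose coboundary is c_{i(μ)i(ν)i(κ)}.

The functions c_{ijk} are constant on the fibres, so d_Fg_{μν} is a cocycle. Write d_Fg_{μν}=β_ν−β_μ. The forms d_Fβ_μ then glue to a closed fibrewise 2-form τ on Y.

Over U_i, the cocycle g_{μν}−c_{i,i(μ),i(ν)} and the forms β_μ define a ℤ-prequantization L_i of τ. The functions c_{i,j,i(μ)} define isomorphisms φ_{ij}:L_j→L_i. The cocycle identity gives φ_{ij}φ_{jk}φ_{ki}=c_{ijk}.

Finally, put

M=Y×ℝ⁵×S², σ=τ+Σ_{k=1}^5 dw_k∧dy_k+ν,

where y and w are the coordinates on the two copies of ℝ⁵, and ν is an area form of total area 1 on S². The form τ involves only the dy_k, so σ is fibrewise symplectic.

The last two terms of σ have a global ℤ-prequantization. Tensoring it with the L_i gives local ℤ-prequantizations of σ, with the same obstruction cocycle c_{ijk}.

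Let ω_i be their curvatures, for any extensions to full connections, and let (χ_i) be a partition of unity subordinate to (U_i). Over U_j,

d(Σχ_iω_i)=Σ dχ_i∧(ω_i−ω_j).

Each ω_i−ω_j vanishes on the fibres, so Σχ_iω_i is admissible and σ is minimal. The local prequantizations give P⊂ℤ, and the factor S² gives P=ℤ. Hence δ(σ)=δ. ∎

## 6. Two examples

In both examples M is an open subset of ℝ³, with coordinates (x,y,t), and B is the t-axis.

**Example 1: P̂ cannot be replaced by P in Theorem C.** Remove the points (0,0,1) and (0,0,2) from ℝ³. Fix a nonnegative compactly supported 2-form of integral 1 on ℝ². For i=1,2, let η_i be its pullback by (x,y)/(t−i) for t>i, extended by zero for t≤i. The form

dx∧dy+η₁+√2 η₂

is smooth and closed on M, and symplectic on the fibres.

Every fibre is a plane or a punctured plane, so P=0. Small closed cylinders around the two missing points are capped tubes, with periods 1 and √2. So P̂ is dense, and the form is not prequantizable.

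**Example 2: Theorem A fails for arbitrary submersions.** For k≥1 let J_k=(1/(2k+1),1/(2k)), and put

M=ℝ³∖{(0,0,t) : t∉⋃J_k}.

Let r be the radius in the (x,y)-plane and dθ the angular form of period 1. Choose functions χ_k(t)≥0, equal to 1 near the closure of J_k, with disjoint compact supports converging to 0. Choose nondecreasing functions g_k(r), equal to −1 near 0 and to 0 for r≥1/k.

The forms η_k=d(χ_kg_k dθ) extend smoothly to M. Their supports are locally finite in M, since they shrink to the origin. Let ε_k run periodically through 0, 1, √2. Then

ω=dx∧dy+Σε_kη_k

is closed and fibrewise symplectic.

Each η_k agrees on the fibres with the exact form d(χ_k(g_k+1)dθ). By Lemma 4 and local finiteness, all rigid periods of ω vanish. So the condition of Theorem A holds with a=0.

Suppose there were an A-prequantization. Over J_k, its holonomy around the unit circle would be, up to sign and modulo A, the Euclidean area of the unit disc plus ε_k. This holonomy must converge as k→∞. That forces 1 and √2 to lie in A, which is impossible for a discrete group.
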